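\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Mob}{\operatorname{M\ddot{o}b}}
\newcommand{\tMob}{\widetilde{\Mob}}
\newcommand{\tLG}{\widetilde{LG}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
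\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Positive ground states and the rationality of WZW conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tener's theorem that all WZW conformal nets are rational, and in particular that their Jones--Wassermann subfactors have finite index.
For an irreducible representation $\rho$ of any conformal net, we show that the semigroup $e^{-tL_0}$ of the product $\rho\brho$ preserves the natural cone of a local algebra.
For the loop group net of $G$ this forces $\rho\brho$ to have a $G$-invariant ground state, hence to contain the vacuum, and finiteness of the index follows.
The argument is the same for all Lie types and levels, and uses no primary fields, vertex tensor categories, or conformal inclusions.
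\end{abstract}

\tableofcontents

\section{Introduction}

A conformal net $\cA$ describes a chiral conformal field theory by attaching a von Neumann algebra $\cA(I)$ to each interval of the circle.
Each representation $\pi$ of the net gives rise to a \emph{Jones--Wassermann subfactor}
$$
\pi_I(\cA(I)) \subseteq \pi_{I'}(\cA(I'))',
$$
where $I'$ is the complementary interval.
One says that $\cA$ is \emph{rational} when there are only finitely many classes of irreducible representations and each of their subfactors has finite index.
The basic test case is the family of Wess--Zumino--Witten (WZW) nets $\cA_{G,k}$, generated by the level $k$ vacuum representation of the loop group $LG$ \cite{GF93}.
Here the number of irreducible representations is controlled by highest weight theory, and the difficulty lies in the index.
The purpose of this article is to give a new proof of the following theorem of Tener \cite{Ten24}.

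\begin{thmalpha}\label{thm: main}
Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra, let $G$ be the associated compact simply connected group, and let $k$ be a positive integer.
Then $\cA_{G,k}$ is rational.
In particular, every irreducible representation of $\cA_{G,k}$ has a Jones--Wassermann subfactor of finite index.
\end{thmalpha}

Finiteness of the index was first obtained by Wassermann in type $A$ \cite{Wa98} and by Toledano Laredo in type $D$ at odd level \cite{TL97}, through a study of primary fields and their braiding.
Gui treated types $C$ and $G$ \cite{Gui21}.
Tener's proof of the general case compares Connes fusion with the tensor product of vertex operator algebra (VOA) modules.
It draws on his theory of bounded localized vertex operators, on Huang's convergence and rigidity theorems, and on the regularity and coset realization of $W$-algebras, and it concludes with an analysis of conformal inclusions according to Lie type.
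Gui gave another proof by identifying the representation categories of the VOA and the net \cite{Gui20}, and a recent preprint of OpenAI extends that identification to all strongly rational unitary VOAs \cite{OAI26}.
All three general proofs rely on the tensor product theory of VOA modules, and all of them yield information about fusion which goes beyond Theorem \ref{thm: main}.
We show that rationality itself can be proved without that theory.

\subsubsection*{Ground states and the natural cone}

Let $\cH$ be the vacuum Hilbert space of a conformal net, let $M$ be the algebra of the upper half-circle, and let $J$ be its modular conjugation with respect to the vacuum vector $\Omega$.
Put $j(x)=JxJ$.
The \emph{natural cone} $\cP \subset \cH$ is the closure of $\{x\,j(x)\Omega : x \in M\}$.
An irreducible representation $\rho$ can be localized inside the upper half-circle, and its mirror image $\brho=j\rho j$ is then localized inside the lower one.
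The product $\rho\brho$ is again a representation on $\cH$, with its own conformal Hamiltonian $L_0^{\rho\brho}$.

\begin{thmalpha}\label{thm: cone}
For every conformal net, every irreducible $\rho$ localized as in Section \ref{sec: positivity}, and every $t \ge 0$, we have
$\exp(-tL_0^{\rho\brho})\,\cP \subseteq \cP$.
\end{thmalpha}

The proof consists of the three lines theorem and the Trotter product formula.
Theorem \ref{thm: main} is a quick consequence.
For a WZW net, Theorem \ref{thm: cone} provides a ground state of $\rho\brho$ in $\cP$.
The constant loops also preserve $\cP$, so the average of this ground state over $G$ cannot vanish.
The vacuum is the only irreducible positive energy representation of level $k$ with a $G$-invariant ground state, so $\rho\brho$ contains the vacuum.
This implies that $\rho$ has finite index.

\subsubsection*{Inputs and antecedents}

Apart from general facts about conformal nets and subfactors, we use two known properties of $\cA_{G,k}$.
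Its representations are sums of highest weight representations of the loop group \cite{Hen19}, and it is strongly additive \cite{TL97}.
Neither result involves fusion or the index.

Several of the ideas come from elsewhere.
Finding a singlet ground state by reflection positivity is the method of Lieb \cite{Lie89} and Lieb--Schupp \cite{LS99} for lattice models, and Perron--Frobenius arguments for noncommutative cones go back to Gross \cite{Gro72}.
The formula $j\rho j$ for the conjugate is due to Guido and Longo \cite{GL92}, and our analytic continuation is in the spirit of Borchers' theorem \cite{Bor92}.
The passage from a vacuum summand of $\rho\brho$ to finite index is Longo's criterion \cite[Thm.~4.1]{Lon90}, which is also used in \cite{Ten24}.
To our knowledge, Theorem \ref{thm: cone} for a general representation and its application to the index are new.

\subsubsection*{Structure of the article}

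Section \ref{sec: background} states the results that we quote.
Section \ref{sec: positivity} proves Theorem \ref{thm: cone}, and Section \ref{sec: rationality} deduces Theorem \ref{thm: main}.

\section{Background}\label{sec: background}

Hilbert spaces are separable, and inner products are linear in the first variable.
For unitaries $u$ and $v$, we write $u \doteq v$ if they differ by a scalar.
Intervals are the non-empty, non-dense, connected open subsets of $S^1$, and $I'$ is the interior of $S^1 \setminus I$.

\subsection{Conformal nets and their representations}\label{sec: nets}

A \emph{conformal net} is an increasing family of von Neumann algebras $\cA(I) \subset \cB(\cH)$, indexed by intervals, in which disjoint intervals have commuting algebras.
It is covariant for a strongly continuous projective unitary representation $U$ of $\Diff_+(S^1)$ with positive energy, and diffeomorphisms supported in $I'$ act trivially on $\cA(I)$.
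The M\"obius invariant vectors are the multiples of a unit vector $\Omega$, which is cyclic for the net.
We exclude the case $\cH=\bbC$.

We use the following standard consequences \cite{GF93,GL96}.
Each $\cA(I)$ is a type III factor with $\Omega$ cyclic and separating.
One has $\cA(I)'=\cA(I')$ (Haag duality).
If $I$ is a union of intervals $I_\alpha$, then the $\cA(I_\alpha)$ generate $\cA(I)$ (additivity).

A \emph{representation} $\pi$ is a family of normal unital $*$-homomorphisms $\pi_I:\cA(I) \to \cB(\cH_\pi)$ compatible with inclusions.
We omit the subscript when the interval is clear.
A representation $\rho$ on $\cH$ is \emph{localized} in $K$ if $\rho_{K'}=\id$.
In that case $\rho_L$ is an endomorphism of $\cA(L)$ for each interval $L \supseteq K$, by Haag duality.
Since $\cA(K')$ is a type III factor, every non-zero representation is equivalent to one localized in $K$.
Two representations $\rho_1,\rho_2$ localized in $K$ have a Doplicher--Haag--Roberts product $\rho_1\rho_2$ \cite{FRS92,GL96}.
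This is a representation localized in $K$ such that
\begin{equation}\label{eqn: product}
(\rho_1\rho_2)_L=(\rho_1)_L \circ (\rho_2)_L \qquad \text{for all intervals } L \supseteq K.
\end{equation}

Every representation is covariant for the universal cover $\tMob$ of the M\"obius group, and the symmetry is implemented by local operators.

\begin{Theorem}[{\cite{DFK04}, \cite[Thm.~3.8]{Wei06}, \cite[Thm.~12]{Hen19}}]\label{thm: covariance}
Let $\Gamma=\tMob$.
For each representation $\pi$ there is a strongly continuous unitary representation $U^\pi$ of $\Gamma$ on $\cH_\pi$, equal to $U$ when $\pi$ is the vacuum representation, with the following properties.
\begin{enumerate}
\item[\textup{(S1)}] $U^\pi(g)\pi_I(x)U^\pi(g)^*=\pi_{gI}(U(g)xU(g)^*)$ for $g \in \Gamma$ and $x \in \cA(I)$.
\item[\textup{(S2)}] Let $I_1,\ldots,I_n$ be intervals covering $S^1$. For each $g$ sufficiently close to $1$ there are unitaries $u_i \in \cA(I_i)$, independent of $\pi$, such that
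$U^\pi(g) \doteq \pi_{I_1}(u_1) \cdots \pi_{I_n}(u_n)$.
\end{enumerate}
Moreover, the generator $L_0^\pi$ of rotations is positive.
\end{Theorem}

In (S2) one factors $g=\gamma_1\cdots\gamma_n$ into diffeomorphisms close to the identity, with $\gamma_i$ supported in $I_i$, and takes $u_i \doteq U(\gamma_i)$.

We identify $S^1$ with $\bbR \cup \{\infty\}$ through $s=\tan(\theta/2)$, so that rotation by a half turn is $s \mapsto -1/s$.
For the translations $\tau_a(s)=s+a$ we write $U^\pi(\tau_a)=e^{iaP^\pi}$, and we let $Q^\pi$ be the corresponding generator for the coordinate $-1/s$.
Positivity of $L_0^\pi$ implies that $P^\pi$ and its conjugate $Q^\pi$ are positive \cite{GL96}.
Since $2\partial_\theta=\partial_s+s^2\partial_s$, we have
\begin{equation}\label{eqn: L0}
2L_0^\pi=P^\pi+Q^\pi
\end{equation}
on the smooth vectors of $U^\pi$, which form a core for $L_0^\pi$.

\subsection{Modular theory and the index}\label{sec: modular}

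From now on, set
$$
I_+=(0,\infty), \qquad I_-=(-\infty,0), \qquad M=\cA(I_+), \qquad M'=\cA(I_-).
$$
Let $\Delta$ and $J$ be the modular operator and conjugation of $(M,\Omega)$, so that $\Delta^{1/2}x\Omega=Jx^*\Omega$ for $x \in M$, and let $j(x)=JxJ$.
By the Bisognano--Wichmann property \cite{GF93,GL96}, $J$ implements the reflection $r(s)=-s$:
\begin{equation}\label{eqn: PCT}
j(\cA(I))=\cA(rI), \qquad j(U(g))=U(\bar g).
\end{equation}
Here $g \mapsto \bar g$ is the automorphism of $\tMob$ lifting $g \mapsto rgr$.
Note that $\overline{\tau_a}=\tau_{-a}$.

The natural cone $\cP=\overline{\{x\,j(x)\Omega : x \in M\}}$ is a convex cone whose linear span is $\cH$.
It is self-dual, meaning that $\xi \in \cP$ if and only if $\ip{\xi,\eta} \ge 0$ for all $\eta \in \cP$ \cite[\S2.5.4]{BR87}.
The pair $(M',\Omega)$ has the same conjugation $J$ and the same cone $\cP$.

We will use Longo's criterion in the following well-known form.

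\begin{Lemma}\label{lem: index}
Let $N \subseteq R$ be factors on a Hilbert space with $N' \cap R=\bbC$.
If there are normal conditional expectations $E:R \to N$ and $F:N' \to R'$, then $[R:N]<\infty$.
\end{Lemma}
\begin{proof}
The supports of $E$ and $F$ lie in $N' \cap R$, so both are faithful.
By definition, the index of $E$ is $E^{-1}(1)$, where $E^{-1}$ is the dual normal faithful semifinite operator valued weight from $N'$ to $R'$ \cite{Kos86}.
Any two such weights have their Radon--Nikodym cocycle in $N' \cap R=\bbC$, and are therefore proportional \cite[\S6]{Haa79}.
Hence $E^{-1}=cF$ with $0<c<\infty$, and $E^{-1}(1)=c$.
\end{proof}

\subsection{WZW nets}\label{sec: WZW}

Let $G$ and $k$ be as in Theorem \ref{thm: main}, and let $\tLG$ be the level $k$ central extension of $LG=C^\infty(S^1,G)$ by $U(1)$.
The extension splits uniquely over the constant loops, so we regard $G$ as a subgroup of $\tLG$.
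The irreducible positive energy representations $\cH_\lambda$ of level $k$ are indexed by a finite set $\Lambda_k$ of dominant weights \cite[Ch.~9]{PS86}.
Rotations act on $\cH_\lambda$ with a generator $d_\lambda$ whose spectrum lies in $\{0,1,2,\ldots\}$, and $\ker d_\lambda$ is the irreducible $G$-module $V_\lambda$ of highest weight $\lambda$.

The WZW net acts on $\cH=\cH_0$, and $\cA_{G,k}(I)$ is the von Neumann algebra generated by the elements of $\tLG$ lying over loops supported in $I$.
It is a conformal net \cite{GF93,BDH15}.

\begin{Theorem}[{\cite[Thm.~26]{Hen19}}]\label{thm: loop}
Let $\pi$ be a representation of $\cA_{G,k}$.
The actions on $\cH_\pi$ of the loops supported in intervals extend to a unitary representation of $\tLG$, and as such
\begin{equation}\label{eqn: decomposition}
\cH_\pi \cong \bigoplus_{\lambda \in \Lambda_k} \cH_\lambda \otimes X_\lambda
\end{equation}
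for some multiplicity spaces $X_\lambda$, which may be zero or infinite-dimensional.
\end{Theorem}

For orientation, we recall the ingredients.
The extension exists because $\tLG$ is the colimit of its local subgroups.
It has positive energy by Theorem \ref{thm: covariance} (replace $L_0^\pi$ by its integer part to make rotations periodic).
It is therefore smooth \cite[Thm.~2.16]{Zel15}, and so completely reducible \cite[\S9.3]{PS86}.

The local subgroups generate $\tLG$ and the maps $\pi_I$ are normal.
Thus $\pi(\cA_{G,k})$ and $\tLG$ generate the same von Neumann algebra, and intertwiners of net representations are the same as intertwiners of $\tLG$-representations.

For $g \in G$, write $U^\pi(g)$ for the action of the constant loop $g$, and $U(g)$ for its action on $\cH$.
Then \emph{\textup{(S1)} and \textup{(S2)} also hold for $\Gamma=G$}, acting trivially on the circle.
Indeed, (S1) holds when $x$ is a loop and extends by normality.
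For (S2), write $\exp X=\prod_i \exp(f_iX)$ using a partition of unity subordinate to the cover.
Finally, $U(g)$ fixes $\Omega$ and normalizes $M$, so it commutes with $J$.
Hence \eqref{eqn: PCT} holds for $g \in G$ if we put $\bar g=g$.

\begin{Theorem}[Strong additivity; {\cite[Ch.~IV]{TL97}}, see also {\cite[\S4]{BDH15}}]\label{thm: strong additivity}
If removing a point from an interval $I$ leaves the intervals $I_1$ and $I_2$, then $\cA_{G,k}(I)=\cA_{G,k}(I_1) \vee \cA_{G,k}(I_2)$.
\end{Theorem}

This comes from a Sobolev estimate.
On finite energy vectors, smeared currents depend continuously on the test function in the $H^{1/2}$ norm, and the functions vanishing near a given point are dense for that norm.

\section{Reflection and positivity for conformal nets}\label{sec: positivity}

In this section we prove Theorem \ref{thm: cone}.
We first compute how symmetries of $\rho\brho$ act on the vectors $x\,j(x)\Omega$, and then continue the formula for translations to imaginary time.

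Let $\cA$ be any conformal net, and let $\rho$ be an irreducible representation localized in $(\frac12,2)$.
By \eqref{eqn: PCT}, the maps $\brho_I=j \circ \rho_{rI} \circ j$ define an irreducible representation localized in $(-2,-\frac12)$.
Let $\sigma=\rho\brho$ be the product of these two representations, both regarded as localized in $(-2,2)$.
The circle is covered by $I_+$, $I_-$, $I_0=(-\frac12,\frac12)$ and $I_\infty=(-2,2)'$, and \eqref{eqn: product} gives
\begin{equation}\label{eqn: sigma}
\sigma_{I_+}=\rho_{I_+}, \qquad \sigma_{I_-}=\brho_{I_-}, \qquad \sigma_{I_0}=\id, \qquad \sigma_{I_\infty}=\id.
\end{equation}
These are the only properties of $\sigma$ that we use.

\subsection{Symmetries of the product representation}

Let $\Gamma$ be $\tMob$ or, if $\cA=\cA_{G,k}$, either of $\tMob$ and $G$.
For $g \in \Gamma$ and $x \in \cB(\cH)$, set
$$
\alpha_g(x)=U(g)xU(g)^*, \qquad z(g)=U^\rho(g)U(g)^*, \qquad x_g=U^\rho(g)\,x\,U(g)^*=z(g)\alpha_g(x).
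$$

\begin{Lemma}\label{lem: factorization}
For all $g$ in a neighborhood of $1 \in \Gamma$ we have $z(g) \in M$, and
\begin{equation}\label{eqn: factorization}
U^\sigma(g)\,x\,j(x)\Omega=x_g\,j(x_{\bar g})\Omega \qquad \text{whenever } x \in M \text{ and } x_g \in M.
\end{equation}
\end{Lemma}
\begin{proof}
All group elements in this proof are taken close to $1$.
Apply (S2) to the cover $I_+,I_-,I_0,I_\infty$.
Let $u \in M$ and $u' \in M'$ be the first two unitaries obtained, and let $w$ be the product of the other two.
By the localization of $\rho$ and $\brho$, and by \eqref{eqn: sigma},
$$
U(g) \doteq uu'w, \quad U^\rho(g) \doteq \rho(u)u'w, \quad U^{\brho}(g) \doteq u\brho(u')w, \quad U^\sigma(g) \doteq \rho(u)\brho(u')w.
$$
Hence $z(g) \doteq \rho(u)u^* \in M$ and $U^\sigma(g) \doteq z(g)U^{\brho}(g)$.
By \eqref{eqn: PCT}, the unitary $j(U^\rho(\bar g))$ satisfies the same covariance relation (S1) for $\brho$ as $U^{\brho}(g)$ does.
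Since $\brho$ is irreducible, it follows that $U^{\brho}(g) \doteq j(U^\rho(\bar g))=j(z(\bar g))U(g)$.
Therefore
$$
U^\sigma(g)=c(g)W(g), \qquad \text{where } W(g)=z(g)\,j(z(\bar g))\,U(g),
$$
for a continuous function $c$ with values in $U(1)$.

The operator $\alpha_g(z(h))=z(g)^*z(gh)$ lies in $M$, so it commutes with $j(z(\bar g))$.
Thus
$$
W(g)W(h)=z(g)\alpha_g(z(h))\;j\big(z(\bar g)\alpha_{\bar g}(z(\bar h))\big)\,U(gh)=W(gh).
$$
So $c$ is a local character of $\Gamma$.
The Lie algebra of $\Gamma$ is simple, and hence $c=1$ near the identity.
As $U(g)\Omega=\Omega$, we obtain
$$
U^\sigma(g)\,x\,j(x)\Omega=z(g)\,j(z(\bar g))\,\alpha_g(x)\,j(\alpha_{\bar g}(x))\Omega.
$$
If $x_g \in M$, then $\alpha_g(x)=z(g)^*x_g \in M$ commutes with $j(z(\bar g))$, and \eqref{eqn: factorization} follows.
\end{proof}

\begin{Corollary}\label{cor: G}
If $\cA=\cA_{G,k}$, then $U^\sigma(g)\cP \subseteq \cP$ for all $g \in G$.
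\end{Corollary}
\begin{proof}
Let $g$ be close to $1$ and let $x \in M$.
Then $x_g=z(g)\alpha_g(x) \in M$ and $\bar g=g$, so the right-hand side of \eqref{eqn: factorization} lies in $\cP$.
Such elements $g$ generate the connected group $G$.
\end{proof}

\subsection{Positivity in imaginary time}

For a translation, \eqref{eqn: factorization} moves $x$ by $a$ in the first factor and by $-a$ in the second.
Since $j$ is antilinear, the two displacements become $a$ and $-\bar a$ when $a$ is complex, and these agree when $a$ is imaginary.
The next lemma justifies the continuation.

\begin{Lemma}\label{lem: three lines}
Let $\varepsilon,C>0$, and let $\varphi:\{\im a \ge 0\} \to \cH$ be continuous, holomorphic in the interior, and bounded by $C$.
Suppose that for real $a>-\varepsilon$ the vector $\varphi(a)$ lies in the domain of $\Delta^{1/2}$, with $\|\Delta^{1/2}\varphi(a)\| \le C$.
Then $\Delta^{1/4}\varphi$ is defined and continuous on the quadrant $D=\{\re a>-\varepsilon,\ \im a \ge 0\}$, and holomorphic in its interior.
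\end{Lemma}
\begin{proof}
Let $p_n$ be the spectral projection of $\Delta$ for $[0,n]$.
For $m>n \ge 1$, the function
$$
f(\zeta)=\Delta^{\frac12+\frac{i\zeta}{2\pi}}(p_m-p_n)\,\varphi(e^\zeta-\varepsilon)
$$
is bounded and continuous on the strip $0 \le \im\zeta \le \pi$, and holomorphic inside.
The exponent has real part $\frac12$ on the lower edge and $0$ on the upper edge.
So $\norm{f} \le C$ on both edges, and therefore on the whole strip by the three lines theorem.

Let $a \in D$ and $\vartheta=\arg(a+\varepsilon) \in [0,\frac\pi2)$.
Since $\Delta \ge n$ on the range of $p_m-p_n$,
$$
\big\|\Delta^{\frac14}(p_m-p_n)\varphi(a)\big\|
\le n^{\frac{\vartheta}{2\pi}-\frac14}\,\big\|\Delta^{\frac12-\frac{\vartheta}{2\pi}}(p_m-p_n)\varphi(a)\big\|
\le C\,n^{\frac{\vartheta}{2\pi}-\frac14}.
$$
Thus the functions $\Delta^{1/4}p_n\varphi$ converge locally uniformly on $D$.
They are continuous on $D$ and holomorphic inside, and their limit is $\Delta^{1/4}\varphi$ because $\Delta^{1/4}$ is closed.
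\end{proof}

\begin{Proposition}\label{prop: translations}
Let $0<\varepsilon<\frac12$, $x \in \cA((\varepsilon,\infty))$, $y \in M$, and $t \ge 0$.
Then
\begin{equation}\label{eqn: square}
\big\langle e^{-tP^\sigma}x\,j(x)\Omega,\; y\,j(y)\Omega\big\rangle=\big\|\Delta^{1/4}\,y^*e^{-tP^\rho}x\Omega\big\|^2.
\end{equation}
Consequently $e^{-tP^\sigma}\cP \subseteq \cP$.
\end{Proposition}
\begin{proof}
For real $a$, write $x_a$ for $x_{\tau_a}=U^\rho(\tau_a)\,x\,U(\tau_a)^*$.
We first check that $x_a \in M$ when $a>-\varepsilon$.
Let $b \in M'$, and put $b'=U(\tau_a)^*\,b\,U(\tau_a)$.
Then $b' \in \cA((-\infty,\varepsilon))$, so $b'$ commutes with $x$, and $\rho$ fixes both $b$ and $b'$.
By (S1),
$$
x_ab=U^\rho(\tau_a)\,x\,b'\,U(\tau_a)^*=U^\rho(\tau_a)\,\rho(b')\,x\,U(\tau_a)^*=\rho(b)\,x_a=b\,x_a.
$$
Hence $x_a \in M''=M$.

Since $P^\rho \ge 0$, the function
$$
\varphi(a)=y^*e^{iaP^\rho}x\Omega
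$$
is continuous on the closed upper half-plane, holomorphic inside, and bounded by $C=\norm{x}\norm{y}$.
For real $a>-\varepsilon$ we have $\varphi(a)=m_a\Omega$, where $m_a=y^*x_a \in M$, and so $\|\Delta^{1/2}\varphi(a)\|=\norm{m_a^*\Omega} \le C$.
Thus Lemma \ref{lem: three lines} applies to $\varphi$.

For real $a$ close to $0$, Lemma \ref{lem: factorization} gives
\begin{align*}
\big\langle e^{iaP^\sigma}x\,j(x)\Omega,\; y\,j(y)\Omega\big\rangle
&=\ip{x_a\,j(x_{-a})\Omega,\; y\,j(y)\Omega}
=\ip{m_a\,j(m_{-a})\Omega,\Omega}\\
&=\ip{m_a\Omega,\,Jm_{-a}^*\Omega}
=\big\langle m_a\Omega,\,\Delta^{1/2}m_{-a}\Omega\big\rangle.
\end{align*}
For these $a$ we therefore have
$$
\big\langle e^{iaP^\sigma}x\,j(x)\Omega,\; y\,j(y)\Omega\big\rangle=\big\langle \Delta^{1/4}\varphi(a),\;\Delta^{1/4}\varphi(-\bar a)\big\rangle.
$$
Both sides are continuous on the half-strip $\{|\re a|<\varepsilon,\ \im a \ge 0\}$ and holomorphic in its interior.
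For the left side this holds because $P^\sigma \ge 0$, and for the right side it is Lemma \ref{lem: three lines}.
They agree on a segment of the boundary, so they agree throughout by the Schwarz reflection principle.
Taking $a=it$ gives \eqref{eqn: square}.

By additivity and the Kaplansky density theorem, every element of $M$ is a strong limit of a bounded net in $\bigcup_{\varepsilon>0}\cA((\varepsilon,\infty))$.
So the vectors $x\,j(x)\Omega$ appearing in \eqref{eqn: square} are dense in $\cP$, and $\langle e^{-tP^\sigma}\xi,\eta\rangle \ge 0$ for all $\xi,\eta \in \cP$.
Self-duality now gives $e^{-tP^\sigma}\cP \subseteq \cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cone}]
The change of coordinate $s \mapsto -1/s$ commutes with $r$.
It exchanges $I_+$ with $I_-$, $I_0$ with $I_\infty$, and $(\frac12,2)$ with $(-2,-\frac12)$.
In the new coordinate, $(M',\brho,\sigma)$ therefore satisfies the assumptions made on $(M,\rho,\sigma)$, including \eqref{eqn: sigma}, with the same $J$ and $\cP$.
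So Proposition \ref{prop: translations} also shows that $e^{-tQ^\sigma}\cP \subseteq \cP$.

By \eqref{eqn: L0}, the sum of the positive operators $P^\sigma$ and $Q^\sigma$ is essentially self-adjoint, with closure $2L_0^\sigma$.
The Trotter product formula \cite[Thm.~VIII.31]{RS80} gives the strong limit
$$
e^{-tL_0^\sigma}=\lim_{n \to \infty}\big(e^{-tP^\sigma/2n}\,e^{-tQ^\sigma/2n}\big)^n.
$$
Each factor preserves the closed cone $\cP$, and hence so does the limit.
\end{proof}

\section{Finite index and rationality for WZW nets}\label{sec: rationality}

We now take $\cA=\cA_{G,k}$.
The first step is to observe that a vacuum summand can be detected from the action of $G$ on ground states.

\begin{Lemma}\label{lem: singlet}
Let $\pi$ be a non-zero representation of $\cA_{G,k}$.
Then the bottom of the spectrum of $L_0^\pi$ is an eigenvalue, and $G$ preserves the corresponding eigenspace.
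If this eigenspace contains a non-zero $G$-invariant vector, then $\pi$ contains the vacuum representation.
\end{Lemma}
\begin{proof}
Decompose $\cH_\pi$ as in \eqref{eqn: decomposition}, omitting the zero summands.
By (S2), the unitaries $e^{i\theta L_0^\pi}$ lie in the von Neumann algebra generated by $\pi$, which is $\bigoplus_\lambda \cB(\cH_\lambda) \otimes 1$.
By (S1), they implement the rotation of loops.
Schur's lemma then gives real numbers $h_\lambda$ such that $L_0^\pi=\bigoplus_\lambda (d_\lambda+h_\lambda) \otimes 1$.
The sum is finite, so the bottom of the spectrum is the eigenvalue $h=\min_\lambda h_\lambda$, with eigenspace
$\bigoplus_{h_\lambda=h} V_\lambda \otimes X_\lambda$.
If this space has a non-zero $G$-invariant vector, then $X_0 \ne 0$.
\end{proof}

\begin{Proposition}\label{prop: vacuum}
Let $\rho$ be an irreducible representation of $\cA_{G,k}$ localized in $(\frac12,2)$.
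Then $\sigma=\rho\brho$ contains the vacuum representation.
\end{Proposition}
\begin{proof}
Let $h$ be the lowest eigenvalue of $L_0^\sigma$, and let $p \ne 0$ be the projection onto its eigenspace.
Then $p$ is the strong limit of $e^{-t(L_0^\sigma-h)}$ as $t \to \infty$, so $p\cP \subseteq \cP$ by Theorem \ref{thm: cone}.
Since $\cP$ spans $\cH$, there is a non-zero vector $\xi \in \cP \cap p\cH$.
The vector
$$
\eta=\int_G U^\sigma(g)\xi\,dg
$$
is $G$-invariant and lies in $p\cH$.
The continuous function $g \mapsto \ip{U^\sigma(g)\xi,\xi}$ is non-negative by Corollary \ref{cor: G}, and it is positive at $g=1$.
Hence $\ip{\eta,\xi}>0$, so $\eta \ne 0$ and Lemma \ref{lem: singlet} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: loop} and the remarks after it, an irreducible representation of $\cA_{G,k}$ restricts to a single $\cH_\lambda$ and is determined by $\lambda$ up to equivalence.
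So there are at most $|\Lambda_k|$ equivalence classes.

Let $\rho$ be irreducible.
We may assume that it is localized in $(\frac12,2)$.
Its Jones--Wassermann subfactor for $I_+$ is then $N \subseteq M$, where $N=\rho_{I_+}(M)$, and its subfactor for $I_-$ is $M' \subseteq N'$.
By Theorem \ref{thm: strong additivity} and additivity, $N$ and $M'=\rho_{I_-}(M')$ together generate the same von Neumann algebra as $\rho$, namely $\cB(\cH)$.
Hence $N' \cap M=\bbC$.

By Proposition \ref{prop: vacuum} and \eqref{eqn: sigma}, there is an isometry $v \in \cB(\cH)$ such that
$$
vx=\rho(x)v \quad (x \in M), \qquad vb=\brho(b)v \quad (b \in M').
$$
For $x \in M$ and $b \in M'$ we have $\brho(b) \in M'$, and so
$$
v^*xv\,b=v^*x\,\brho(b)v=v^*\brho(b)\,xv=b\,v^*xv.
$$
Thus $v^*Mv \subseteq M$.
Since also $v^*\rho(x)v=x$, the map $E(x)=\rho(v^*xv)$ is a normal conditional expectation of $M$ onto $N$.

By (S1), the Jones--Wassermann subfactors of $\rho$ for any two intervals are unitarily conjugate.
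In particular $M' \subseteq N'$ is conjugate to $N \subseteq M$, so it admits a normal conditional expectation as well.
Lemma \ref{lem: index} now gives $[M:N]<\infty$, and the same holds for every interval.
\end{proof}

\begin{Remark}
Conformal nets have the split property \cite{MTW18}.
By the theorem of Longo and Xu \cite{LX04}, Theorem \ref{thm: main} therefore says equivalently that $\cA_{G,k}$ is completely rational, and its finite index representations form a modular tensor category \cite{KLM01}.
\end{Remark}

\begin{Remark}
The proof does not need to know which $\cH_\lambda$ carry a representation of the net, and it does not compute the indices or the fusion rules.
For those finer results we refer to \cite{Wa98,Gui20,OAI26}.
\end{Remark}

\end{document}
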